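\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the sharp inequality for the perturbed martingale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivanisvili's theorem on the best constant in the inequality $\E(G^2+\tau^2F^2)^{p/2}\le C\,\E|F|^p$. Here $G$ is a $\pm1$ transform of a martingale $F$, $1<p<2$, and both $\tau$ and the ratio $|\E G/\E F|$ are arbitrary. The constant turns out to be the largest ratio of two integrals over the probability measures on $[-1,1]$ with a prescribed mean.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

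Let $\{F_n\}_{n\ge0}$ be a real martingale on $[0,1]$ with respect to a filtration $\{\mathcal F_n\}$ in which $\mathcal F_0$ is trivial. A constant $G_0$ and $\mathcal F_{j-1}$-measurable signs $\eps_j=\pm1$ determine the \emph{martingale transform}
\[
G_n=G_0+\sum_{j=1}^n\eps_j(F_j-F_{j-1}).
\]
Burkholder \cite{Bu1} found that for $|G_0|\le|F_0|$ the best constant in $\|G_n\|_p\le C\|F_n\|_p$ is $\max\{p-1,\frac1{p-1}\}$. Vasyunin and Volberg \cite{VV} recovered this from the Monge--Amp\`ere equation. Motivated by the Beurling--Ahlfors operator, Boros, Janakiraman and Volberg \cite{BJV} studied the perturbed inequality
\begin{equation}\label{main}
\E(\tau^2F_n^2+G_n^2)^{p/2}\le C\,\E|F_n|^p,\qquad n\ge0,
\end{equation}
for $p\ge2$, and for $1<p<2$ with small $\tau$.

The range $1<p<2$ was settled for every $\tau$ by Ivanisvili \cite{Iv}. He develops a theory of foliations for minimal concave functions and uses it to assemble a Bellman function of three variables from up to four pieces. He then checks diagonal concavity and builds extremizers piece by piece, and finally extracts the constant. We obtain the same constant directly from Burkholder's classical function and a supporting line. The Bellman function itself, a further result of \cite{Iv}, is neither used nor computed here.

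\subsection{Main results}

Throughout, $1<p<2$. Since \eqref{main} involves only $\tau^2$, we take $\tau\ge0$. Put
\begin{gather*}
k=\frac1{p-1},\qquad y_p=\frac2p-1=\frac{k-1}{k+1},\\
f(s)=\big((1+s)^2+\tau^2(1-s)^2\big)^{p/2},\qquad g(s)=(1-s)^p,\qquad s\in[-1,1],\\
u(z)=\tau^p(p-1)(\tau^2+z^2)^{(2-p)/2}-\tau^2(p-1)+(1+z)^{2-p}-(2-p)z-1.
\end{gather*}
For $0\le\beta<\infty$ set $\beta'=\frac{\beta-1}{\beta+1}$. Let $C(\beta')$ be the least constant for which \eqref{main} holds whenever $|G_0|\le\beta|F_0|$.

Part of the answer is implicit and needs some notation. Let $\tau>0$. We call $[a,b]\subset[-1,1)$, $a<b$, a \emph{chord} if it satisfies the cup equation of \cite{IOSVZ,Iv},
\begin{equation}\label{cup}
\begin{vmatrix}
1&1&a-b\\ g'(a)&g'(b)&g(a)-g(b)\\ f'(a)&f'(b)&f(a)-f(b)
\end{vmatrix}=0,
\qquad\text{and then we put}\quad T=\frac{f'(b)-f'(a)}{g'(b)-g'(a)}.
\end{equation}
The function $f''/g''$ has a single maximum point $c$ (Lemma~\ref{unimodal}). We count $[c,c]$ as a chord too, with $T=f''(c)/g''(c)$. A point $s$ is an end of at most one chord (Lemma~\ref{chords}), whose other end is denoted by $a(s)$ in \cite{Iv}. For an end $s$ we may therefore write $T=T(s)$ and define
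\[
R(s,m)=T(s)g(s)-f(s)-\big(f'(s)-T(s)g'(s)\big)(m-s).
\]
In equations involving $T(s)$ or $R(s,m)$, the unknown $s$ ranges over the ends of chords.

\begin{Th}[Ivanisvili, {\cite[Theorems 1 and 2]{Iv}}]\label{thm1}
The function $C$ is continuous and nondecreasing.

\textup{(i)} If $u(k)\le0$, then $C(\beta')=\big(\tau^2+\max\{\beta,k\}^2\big)^{p/2}$.

\textup{(ii)} If $u(k)>0$, then $u\big(\frac{1+s}{1-s}\big)=0$ has a unique root $s_0\in(y_p,1)$, and $T(s)=f(s)/g(s)$ has a unique root $s^*\in[y_p,s_0]$. Moreover,
\[
C(\beta')=
\begin{cases}
(\tau^2+\beta^2)^{p/2},&\beta'\ge s^*,\\[4pt]
\tau^p\Big(1-\dfrac{2^{2-p}(1-s_0)^{p-1}}{(\tau^2+1)(p-1)(1-s_0)+2(2-p)}\Big)^{-1},&\beta'\le y_p,\\[10pt]
T(s_1),&y_p<\beta'<s^*,
\end{cases}
\]
where $s_1$ is the unique root of $R(s,\beta')=0$ in $(\beta',s_0)$.
\end{Th}

All these cases come from one formula. Let $\mathcal P_m$ be the set of probability measures on $[-1,1]$ with mean $m$, and put
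\begin{equation}\label{K}
K(m)=\max_{\mu\in\mathcal P_m}\frac{\int f\,d\mu}{\int g\,d\mu},\qquad -1<m<1.
\end{equation}

\begin{Th}\label{thm2}
We have $C(\beta')=K(\max\{\beta',y_p\})$. This constant remains sharp if the filtration is dyadic and $F_0\ne0$, $G_0$ are any prescribed numbers with $|G_0|=\beta|F_0|$.
\end{Th}

Several ingredients are not new. The special function of Section~\ref{known} and the staircase construction behind Section~\ref{extr} go back to Burkholder \cite{Bu1,Bu2}. For a restricted range of $\tau$, his function was applied to \eqref{main} in \cite{BJV,BSV}, with contact on the ray $|G|=k|F|$. Its extremality among homogeneous functions, proved in \cite{AIPS} and \cite[Theorem 4.2]{GK}, is closely related to the case $\beta'\le y_p$ of Theorem~\ref{thm2}. Lemma~\ref{unimodal} is the torsion computation of \cite{Iv} in another variable, and our extremizers are a variant of the ones found there. What shortens the proof is the formula \eqref{K}. By duality it supplies a sharp majorant before the contact points are known.

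\subsection{Plan of the paper}

Section~\ref{known} recalls Burkholder's function, with a proof of its concavity. Section~\ref{lines} treats the problem \eqref{K}. In Section~\ref{sharp} we prove the upper bound in Theorem~\ref{thm2} and evaluate $K$, which reduces Theorem~\ref{thm1} to Theorem~\ref{thm2}. The lower bound is proved in Section~\ref{extr}.

\section{Definitions and known results}\label{known}

For $(x,y)\ne(0,0)$ define $r>0$ and $s\in[-1,1]$ by $(|x|,|y|)=r(1-s,1+s)$. Then
\begin{equation}\label{polar}
(\tau^2x^2+y^2)^{p/2}=r^pf(s),\qquad |x|^p=r^pg(s),
\end{equation}
and $|y|\le\beta|x|$ means $s\le\beta'$. Set
\[
U_m(x,y)=r^p(s-m),\qquad U_m(0,0)=0.
\]
Up to a positive factor, $U_{y_p}$ is Burkholder's function $(|x|+|y|)^{p-1}(|y|-k|x|)$.

\begin{Prop}[Burkholder]\label{burk}
If $m\ge y_p$ and $F_n\in L^p$, then $\E U_m(F_n,G_n)\le U_m(F_0,G_0)$.
\end{Prop}

\begin{proof}
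All $F_j,G_j$ with $j\le n$ lie in $L^p$. By the conditional Jensen inequality, applied at each step, it suffices to show that $U_m$ is concave on lines of slope $\pm1$. By symmetry and homogeneity we need only consider the lines $(t,t)$ and $(t-1,t+1)$. On the first, $U_m=-m|t|^p$. On the second, $r=\max\{|t|,1\}$ and $r^2s=t$, so $U_m$ equals
\[
\psi(t)=\begin{cases}t-m,&|t|\le1,\\ t|t|^{p-2}-m|t|^p,&|t|\ge1.\end{cases}
\]
Since $pm\ge2-p$, we have $\psi''(t)=-(p-1)|t|^{p-2}\big(pm+\frac{2-p}t\big)\le0$ for $|t|>1$. At the junctions,
\[
\psi'(-1-0)=p-1+pm\ge1\ge p-1-pm=\psi'(1+0).
\]
Hence $\psi$ is concave.
\end{proof}

\section{Supporting lines and chords}\label{lines}

\subsection{Supporting lines}

The maximum in \eqref{K} is attained, because $\mathcal P_m$ is weakly compact and $\int g\,d\mu\ge g(m)>0$ on it.

\begin{Le}\label{dual}
For every $m\in(-1,1)$ there is $\lambda>0$ such that
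\begin{equation}\label{line}
f(s)-K(m)g(s)\le\lambda(s-m),\qquad s\in[-1,1],
\end{equation}
with equality on the support of every maximizer. Conversely, if $f-Cg\le\lambda(s-m)$ on $[-1,1]$ with equality on the support of some $\mu\in\mathcal P_m$, then $K(m)=C$ and $\mu$ is a maximizer. The function $K$ is continuous and strictly increasing.
\end{Le}

\begin{proof}
The function $t\mapsto\max_{\mu\in\mathcal P_t}\int(f-K(m)g)\,d\mu$ is concave on $[-1,1]$, majorizes $f-K(m)g$, and vanishes at $m$. A supporting line at $m$ gives \eqref{line}. Taking $s=\pm1$ we get $0<\lambda\le2^pK(m)/(1+m)$. The equality statement and the converse follow by integration.

Integrating \eqref{line} against a maximizer $\mu'$ for another point $m'$ gives
\[
\big(K(m')-K(m)\big)\int g\,d\mu'\le\lambda(m'-m).
\]
For $m'<m$ this shows that $K(m')<K(m)$. For $m'>m$ it gives $K(m')-K(m)\le\lambda(m'-m)/g(m')$. By the bound on $\lambda$, the function $K$ is locally Lipschitz.
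\end{proof}

\subsection{Chords}

In this subsection $\tau>0$. From now on $z=\frac{1+s}{1-s}\in[0,\infty)$.

\begin{Le}\label{unimodal}
There is $c\in(-1,1)$ such that $f''/g''$ strictly increases on $[-1,c]$ and strictly decreases on $[c,1)$.
\end{Le}

\begin{proof}
Differentiation gives
\[
(p-1)\frac{f''(s)}{g''(s)}=(\tau^2+z^2)^{p/2-2}\big[(p-1)(z-\tau^2)^2+\tau^2(1+z)^2\big].
\]
The derivative of the right side in $z$ is $(2-p)(\tau^2+z^2)^{p/2-3}v(z)$, where
\[
v(z)=2\tau^4+\tau^2\big((3-p)\tau^2-3\big)z-2(3-p)\tau^2z^2-(p-1+\tau^2)z^3.
\]
On $(0,\infty)$ the quotient $v(z)/z$ strictly decreases from $+\infty$ to $-\infty$.
\end{proof}

The first two rows in \eqref{cup} are independent. So the determinant vanishes exactly when the third row is a combination of them, that is, when some function $f-Tg$ has the same tangent line $\ell$ at $a$ and at $b$. This $T$ is necessarily the one in \eqref{cup}. For the chord $[c,c]$ let $\ell$ be the tangent to $f-Tg$ at $c$. To each chord we attach the function $h=f-Tg-\ell$. At an end $s$ of the chord,
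\[
h(s)=h'(s)=0,\qquad R(s,m)=-\ell(m).
\]

\begin{Le}\label{chords}
Every chord $[a,b]$ contains $c$, and $h<0$ on $[-1,1]\setminus\{a,b\}$. If $[\tilde a,\tilde b]$ is a different chord with $\tilde T\ge T$, then $\tilde T>T$ and $[\tilde a,\tilde b]\subset(a,b)$.
\end{Le}

\begin{proof}
We have $h''=g''\cdot(f''/g''-T)$ and $g''>0$. For the chord $[c,c]$, it follows that $h$ is strictly concave, hence negative off $c$.

Let $a<b$. By Rolle's theorem $h''$ has two zeros $\xi_1<\xi_2$ in $(a,b)$. By Lemma~\ref{unimodal}, $\xi_1<c<\xi_2$ and $T<T(c)$. The same lemma shows that $h$ is strictly concave on $[-1,\xi_1]$ and on $[\xi_2,1]$, so it is negative there except at $a$ and $b$. On $[\xi_1,\xi_2]$ it is convex, hence negative as well.

This also proves the last assertion when one of the two chords is $[c,c]$. Otherwise $c$ is interior to both. Consider the concave function
\begin{equation}\label{diff}
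d=\tilde h-h=(T-\tilde T)g+\ell-\tilde\ell.
\end{equation}
It is nonnegative at $\tilde a,\tilde b$ and nonpositive at $a,b$. If $T=\tilde T$, then $d$ is affine and vanishes near $c$, so $h=\tilde h$ and the chords coincide. Thus $\tilde T>T$, the function $d$ is strictly concave, and $d>0$ on $(\tilde a,\tilde b)$. Therefore $a\le\tilde a$ and $\tilde b\le b$. At a common end we would have $d=d'=0$, forcing $d\le0$ everywhere. So both inequalities are strict.
\end{proof}

\begin{Le}\label{two}
Let $y_p\le m<1$ and $K(m)>f(m)/g(m)$. Then every maximizer in \eqref{K} is carried by the ends of a chord $[a,b]$ with $a<m<b$, $T=K(m)$ and $\ell(m)=0$.
\end{Le}

\begin{proof}
Take $h=f-K(m)g-\lambda(s-m)\le0$ from Lemma~\ref{dual}. Since $h(m)<0$, the support of a maximizer contains zeros $a<m<b$ of $h$. Both $f$ and $g$ satisfy $\phi'(\pm1)=\pm\frac p2\phi(\pm1)$. Hence
\[
h(1)=0\ \Longrightarrow\ h'(1)=\lambda\Big(\frac p2(1-m)-1\Big)<0,\qquad
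h(-1)=0\ \Longrightarrow\ h'(-1)=\frac{\lambda p}2(m-y_p)\ge0.
\]
As $h\le0$, the first implication excludes $b=1$, and the second gives $h'(a)=0$ if $a=-1$. At interior zeros $h'=0$ automatically. Thus $[a,b]$ is a chord with $T=K(m)$ and $\ell(s)=\lambda(s-m)$. By Lemma~\ref{chords}, $h$ has no other zeros.
\end{proof}

\section{Sharp constants via supporting lines}\label{sharp}

\subsection{The upper bound}

Let $m=\max\{\beta',y_p\}$ and multiply \eqref{line} by $r^p$. By \eqref{polar},
\[
(\tau^2x^2+y^2)^{p/2}-K(m)|x|^p\le\lambda U_m(x,y).
\]
If $|G_0|\le\beta|F_0|$, then $U_m(F_0,G_0)\le0$. We may assume $F_n\in L^p$, and Proposition~\ref{burk} gives \eqref{main} with the constant $K(m)$. Thus $C(\beta')\le K(m)$.

\subsection{Evaluation of $K$}

We first find where the point mass is a maximizer. Let
\[
S=\{m\in[y_p,1):K(m)=f(m)/g(m)\}.
\]
Let $h_m$ be the function $f-\frac{f(m)}{g(m)}g$ minus its tangent line at $m$. By Lemma~\ref{dual}, $m\in S$ if and only if $h_m\le0$.

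We pass to the variable $z$. With $\rho(z)=(\tau^2+z^2)^{p/2}$ and $\gamma=\frac{1+m}{1-m}$, for all constants $C,\lambda$ we have
\begin{equation}\label{zform}
\frac{f(s)-Cg(s)-\lambda(s-m)}{g(s)}=\rho(z)-C-\Lambda(1+z)^{p-1}(z-\gamma),\qquad\Lambda=\frac{2^{1-p}\lambda}{1+\gamma}.
\end{equation}

\begin{Le}\label{mono}
If $m_0\in S$ and $m_0<m<1$, then $h_m<0$ on $[-1,1)\setminus\{m\}$ and $h_m''(m)<0$. In particular, $m\in S$.
\end{Le}

\begin{proof}
The function $h_m$ corresponds to $C=\rho(\gamma)$ and $\Lambda=\rho'(\gamma)(1+\gamma)^{1-p}$ in \eqref{zform}. Substituting $z=\gamma t$, we get $h_m/g=\gamma\rho'(\gamma)D_\gamma(t)$, where
\begin{gather*}
D_\gamma(t)=\int_1^t\xi\big[1+A(\xi^2-1)\big]^{p/2-1}d\xi-(t-1)\big[1+B(t-1)\big]^{p-1},\\
A=\frac{\gamma^2}{\tau^2+\gamma^2},\qquad B=\frac\gamma{1+\gamma}.
\end{gather*}
On either side of $t=1$, the integral decreases with $A$ and the subtracted term strictly increases with $B$. As $\gamma$ grows, $A$ does not decrease and $B$ strictly increases. So $D_\gamma(t)$ strictly decreases in $\gamma$ for each $t\ge0$, $t\ne1$. The same is true of
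\[
D_\gamma''(1)=1-(2-p)A-2(p-1)B.
\]
All these quantities are nonpositive for $m_0$, hence negative for $m$.
\end{proof}

\begin{Le}\label{critical}
If $u(k)\le0$, then $y_p\in S$. If $u(k)>0$, then $\tau>0$, $y_p\notin S$, and $u$ has a unique positive zero $z_0=\frac{1+s_0}{1-s_0}$. In this case $s_0>y_p$, the interval $[-1,s_0]$ is a chord, and
\begin{equation}\label{value}
K(y_p)=T(s_0)=\tau^p+k\sigma(z_0),\qquad\text{where}\quad\sigma(z)=\Big(\frac{(1+z)^2}{\tau^2+z^2}\Big)^{1-p/2}.
\end{equation}
\end{Le}

\begin{proof}
For $m=y_p$ we have $\gamma=k$. The function $\varphi(z)=(1+z)^{p-1}(z-k)$ satisfies $\varphi(0)=-k$ and $\varphi'(z)=pz(1+z)^{p-2}$. Hence $\rho'=\sigma\varphi'$. Note that $\sigma'(z)$ has the sign of $\tau^2-z$. For $w>0$ put
\[
\Delta_w(z)=\rho(z)-\rho(w)-\sigma(w)\big(\varphi(z)-\varphi(w)\big).
\]
This is a function of the form \eqref{zform}, and
\[
\Delta_w(0)=\tau^p-\rho(w)+\sigma(w)\big(\varphi(w)+k\big)=k(\tau^2+w^2)^{p/2-1}u(w).
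\]
The derivative of this expression in $w$ is $\sigma'(w)(\varphi(w)+k)$, which has the sign of $\tau^2-w$. Also $u(0)=0$, and $u(w)\to-\infty$ as $w\to\infty$. So for $\tau>0$ there is $z_0>\tau^2$ such that $u>0$ on $(0,z_0)$ and $u<0$ on $(z_0,\infty)$. For $\tau=0$ we have $u<0$ on $(0,\infty)$ by strict concavity of $(1+z)^{2-p}$, and we put $z_0=0$.

Let $w>0$ and $w\ge z_0$, so that $w>\tau^2$. The derivative $\Delta_w'=(\sigma-\sigma(w))\varphi'$ is negative on $(w,\infty)$. On $(0,w)$ it is either positive, or first negative and then positive. Since $\Delta_w(0)\le0=\Delta_w(w)$, we conclude that
\[
\Delta_w<0\quad\text{on }(0,\infty)\setminus\{w\}.
\]

If $u(k)\le0$, we may take $w=k$. This gives $h_{y_p}\le0$, so $y_p\in S$.

If $u(k)>0$, then $z_0>k$, and we take $w=z_0$. The function $\Delta_{z_0}\le0$ vanishes at $0$ and at $z_0$, so it equals $\rho-C-\sigma(z_0)\varphi$ with $C=\tau^p+k\sigma(z_0)$. By \eqref{zform} and Lemma~\ref{dual}, $K(y_p)=C$ and the measure on $\{-1,s_0\}$ with mean $y_p$ is a maximizer. Finally, $\rho(k)-C=\Delta_{z_0}(k)<0$. Thus $y_p\notin S$, and Lemma~\ref{two} shows that $[-1,s_0]$ is a chord with $T=C$.
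\end{proof}

\subsection{Deduction of Theorem~\ref{thm1} from Theorem~\ref{thm2}}

Continuity and monotonicity follow from Lemma~\ref{dual}. If $u(k)\le0$, then $S=[y_p,1)$ by Lemmas~\ref{mono} and~\ref{critical}, and this is (i). Assume now that $u(k)>0$.

\smallskip
\textbf{Case $\beta'\le y_p$.} The constant is \eqref{value}. Using $1-s_0=2/(1+z_0)$ and then $u(z_0)=0$, we find
\[
\frac{2^{2-p}(1-s_0)^{p-1}}{(\tau^2+1)(p-1)(1-s_0)+2(2-p)}
=\frac{(1+z_0)^{2-p}}{(p-1)\tau^2+1+(2-p)z_0}
=\frac{k\sigma(z_0)}{\tau^p+k\sigma(z_0)}.
\]
So \eqref{value} agrees with the stated formula.

\smallskip
\textbf{Case $\beta'>y_p$.} Let $m\in(y_p,1)\setminus S$. The chord $[a,b]$ of Lemma~\ref{two} has $T=K(m)>K(y_p)=T(s_0)$, so $a<m<b<s_0$ by Lemma~\ref{chords}. In particular $s_0\in S$. By Lemma~\ref{mono} and the continuity of $K$,
\[
S=[s^*,1)\quad\text{for some }s^*\in(y_p,s_0].
\]
This gives the formula for $\beta'\ge s^*$. For $m=\beta'\in(y_p,s^*)$, the point $s_1=b$ satisfies $R(s_1,m)=0$ and $T(s_1)=K(m)$, as required.

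Suppose that $R(\cdot,m)$ had a second root in $(m,s_0)$. There would then be two chords $[\tilde a,\tilde b]\subset(a,b)$ with $\tilde T>T$, $\tilde b>m$ and $\ell(m)=\tilde\ell(m)=0$. For the function \eqref{diff}, the quotient
\[
\frac{d(s)}{s-m}=(T-\tilde T)\frac{g(s)}{s-m}+\mathrm{const}
\]
would strictly increase on $(m,1)$. This contradicts $d(\tilde b)\ge0\ge d(b)$.

\smallskip
\textbf{The equation for $s^*$.} As $m\uparrow s^*$, the chords of Lemma~\ref{two} shrink to an interval that contains $c$ and $s^*$. This interval is a chord, and its $T$ and $\ell$ are the limits of those of the shrinking chords (for the limit $[c,c]$, use Cauchy's mean value theorem). Hence $T=K(s^*)=f(s^*)/g(s^*)$ and $\ell(s^*)=0$. It follows that $h(s^*)=0$. By Lemma~\ref{chords}, $s^*$ is an end of this chord, and so $T(s^*)=f(s^*)/g(s^*)$.

Conversely, let $m\in[y_p,s_0]$ satisfy $T(m)=f(m)/g(m)$. The function $h$ of its chord is $h_m$. Thus $h_m\le0$ and $m\ge s^*$. Either $h_m$ has a second zero in $[-1,1)$, or $m=c$ and $h_m''(m)=0$. Lemma~\ref{mono} rules out both when $m>s^*$, so $m=s^*$. \qed

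\begin{Rem}
The arXiv version of \cite{Iv} states that $c<y_p$ and uses this in locating $s^*$. For fixed $p$ and large $\tau$ that inequality fails, since $v(k)\sim(2+(3-p)k)\tau^4>0$. The theorem is unaffected: the proof above does not use the position of $c$ relative to $y_p$.
\end{Rem}

\section{Extremizers via splitting}\label{extr}

It remains to prove the lower bound in Theorem~\ref{thm2}. Let $m=\max\{\beta',y_p\}$. Choose a maximizer $\mu\in\mathcal P_m$ with at most two atoms: the point mass if $m\in S$, and a measure from Lemma~\ref{two} otherwise. By scaling and changes of sign we may assume that $(F_0,G_0)=(1-\beta',1+\beta')$.

\subsection{Case $\beta'\ge y_p$}

Let $\xi$ have law $\mu$, and put $(F_1,G_1)=(1-\xi,1+\xi)$. This is a martingale step with $\eps_1=-1$. By \eqref{polar} it gives equality in \eqref{main} with $C=K(m)$.

\subsection{Case $\beta'<y_p$}

Fix $\theta=1+\eta>1$. Put $t_0=\beta'$ and $t_n=-1/\theta$ for $n\ge1$. Take independent random variables $\xi_n$ with laws
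\[
q_n\delta_{-\theta}+(1-q_n)\mu,\qquad q_n=\frac{y_p-t_n}{y_p+\theta}\in(0,1),
\]
so that $\E\xi_n=t_n$. Until it is stopped, the process moves
\[
\text{from}\quad\big(F_n,(-1)^nG_n\big)=\theta^n(1-t_n,1+t_n)\quad\text{to}\quad\big(F_{n+1},(-1)^nG_{n+1}\big)=\theta^n(1-\xi_n,1+\xi_n).
\]
If $\xi_n\ne-\theta$, it stops there. If $\xi_n=-\theta$, then
\[
\big(F_{n+1},(-1)^{n+1}G_{n+1}\big)=\theta^n(\theta+1,\theta-1)=\theta^{n+1}(1-t_{n+1},1+t_{n+1}),
\]
and the rule applies again. Thus $F$ is a martingale, and $G$ is its transform by $\eps_n=(-1)^n$.

Put $\omega_n=\theta^{np}q_0\cdots q_{n-1}$, with $\omega_0=1$, and $W=\sum_{n=0}^{N-1}\omega_n(1-q_n)$. By \eqref{polar},
\begin{equation}\label{ratio}
\frac{\E(\tau^2F_N^2+G_N^2)^{p/2}}{\E|F_N|^p}=\frac{W\int f\,d\mu+\omega_Nf(t_N)}{W\int g\,d\mu+\omega_Ng(t_N)}.
\end{equation}
Since $y_p+1=2/p$, for $n\ge1$ we have
\[
1-q_n=\frac{\theta-1/\theta}{y_p+\theta}=p\eta+O(\eta^2),\qquad q_n\theta^p=1+O(\eta^2).
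\]
Take $\eta=N^{-2/3}$ and let $N\to\infty$. Because $N\eta^2\to0$, we get $\omega_n\to\frac p2(y_p-\beta')>0$ uniformly in $1\le n\le N$. Because $N\eta\to\infty$, we get $W\to\infty$. So the ratio \eqref{ratio} tends to $K(y_p)$.

\subsection{The dyadic filtration}

Fix one of these examples, with $N$ steps. Realize each of its random variables as a step function on $[0,1]$ with at most two jumps, and replace this function by its averages over the dyadic intervals of length $2^{-j}$. The corresponding step can then be carried out over $j$ consecutive dyadic generations, all with the same sign $\eps$. Stop the process also on the at most two intervals where the function was changed.

The resulting dyadic pairs start at $(F_0,G_0)$ and are bounded uniformly in $j$. Their terminal law differs from the original one by at most $2N2^{-j}$ in total variation. Letting $j\to\infty$, we recover both expectations in \eqref{main}. This completes the proof of Theorem~\ref{thm2}, and with it the proof of Theorem~\ref{thm1}. \qed

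\end{document}
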